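\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
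\newcommand{\ft}{\mathfrak t}
\newcommand{\wtC}{\widetilde C}

\title{Cubic theta relations and global Prym-Torelli\\ for cyclic covers of arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Prym map of \'etale cyclic covers of degree $d\ge9$ of curves of genus $g\ge5$ is injective on the whole moduli space. Nothing is assumed about the base curve, and $d$ need not be prime. The theta functions of the Prym variety give cubic equations for the tangent directions of the Abel-Prym curve, and we solve them on a general paracanonical divisor. For hyperelliptic base curves we obtain injectivity for all $g\ge2$ and $d\ge5$, with the necessary exception $(g,d)=(2,5)$.
\end{abstract}

\section{Introduction}

The Torelli problem for Prym varieties is to decide when a cover of curves can be read off from its polarized Prym variety. For \'etale covers of small degree this may be possible for the general cover and impossible for special ones. In degree two the obstruction is the tetragonal construction, and in degree three it is Faber's trigonal construction \cite{Faber}. Both involve base curves of small gonality. We show that in genus at least five there are no such coincidences once the degree is at least nine.

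Let $C$ be a smooth complex projective curve of genus $g\ge2$, and let $f:\wtC\to C$ be the \'etale cyclic cover defined by a subgroup $\langle\eta\rangle\subset JC$ of order $d$. The principal polarization of $J\wtC$ restricts on
\[
P=\bigl[\Ker(\Nm_f:J\wtC\to JC)\bigr]^0
\]
to a polarization $\Xi$ of type $\delta=(1,\dots,1,d,\dots,d)$, where $d$ occurs $g-1$ times. If $\mathcal R_g[d]$ denotes the moduli space of all such covers, we obtain the Prym map
\[
\cP_g[d]:\mathcal R_g[d]\longrightarrow\cA^\delta_{(d-1)(g-1)}.
\]

The global results in the literature concern hyperelliptic base curves. Shatsila \cite[Theorem 1.1]{Sha}, building on the theta-duality method of Naranjo--Ortega--Pirola--Spelta \cite{NOPS}, proved injectivity on the hyperelliptic locus when $d\ge5$ is prime and $(d-1)(g-1)\ge7$. Bor\'owka--Naranjo--Ortega--Shatsila \cite{BNOS} proved it when $d\ge6$ is not a power of an odd prime. On the full moduli space, Bor\'owka and Shatsila \cite{BS} proved generic injectivity for $g\ge7$ and $d\ge3$. Their method uses the tangent space to the image at a general point, and they ask whether the map is injective. Our main result answers this question for $d\ge9$.

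\begin{theorem}\label{thm:main}
Let $g\ge5$ and $d\ge9$. Then $\cP_g[d]$ is injective on all of $\mathcal R_g[d]$.
\end{theorem}

Here injectivity refers to isomorphism classes of covers. The theorem includes trigonal, tetragonal and bielliptic base curves, with every choice of $\eta$. On the hyperelliptic locus we can also remove the remaining numerical restrictions for $d\ge5$.

\begin{theorem}\label{thm:hyp}
Let $g\ge2$, $d\ge5$ and $(g,d)\ne(2,5)$. A cover of a hyperelliptic curve is the only point in its fiber of $\cP_g[d]$. In particular, $\cP_2[d]$ is injective for $d\ge6$.
\end{theorem}

The exception is necessary, since $\cP_2[5]$ has positive-dimensional fibers \cite{AP}. The new cases in Theorem \ref{thm:hyp} are the proper powers of odd primes and $(g,d)=(2,7)$; on the latter see Remark \ref{rem:seven}. The proof is a shortened form of the argument of \cite{NOPS,Sha}.

For non-hyperelliptic $C$ there is no quotient Jacobian to work with, and the proof of Theorem \ref{thm:main} is different. First, Fay's determinant identity \cite{Fay} gives cubic equations on $T_0P$ which depend only on $(P,\Xi)$ and vanish on the tangent directions of the Abel-Prym curve. This is in the spirit of the proof of the Torelli theorem through the KP equation \cite{Dub}. Second, we take residues of these equations along the intersection of two theta divisors of $C$. They become relations between first-order deformations of the configurations formed by one divisor $Z\in|K_C\otimes\eta^k|$ in the other paracanonical models of $C$. We solve these relations using uniform position and Gale duality (see \cite{EP} for the latter).

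We do not know whether $\cP_g[d]$ is injective for all $g\ge3$ and $d\ge5$. Non-hyperelliptic base curves with $g\in\{3,4\}$ or $d\le8$ are not covered by our results.

Section \ref{sec:prelim} proves Theorem \ref{thm:hyp} and collects facts on paracanonical systems. Section \ref{sec:cubic} derives the cubic equations, and Section \ref{sec:config} contains the linear algebra. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, except for one bielliptic case, which is treated in Section \ref{sec:elliptic}.

\section{Preliminaries and the hyperelliptic case}\label{sec:prelim}

We write line bundles additively. Let $\sigma$ generate the deck group of $f$ and put $B=f^*JC$, so that $K(\Xi)=B\cap P$. The following is \cite[Proposition 2.1]{BNOS} together with \cite[Proposition 2.1]{BS}.

\begin{proposition}\label{prop:group}
Let $d\ge3$. The automorphisms of $(P,\Xi)$ acting trivially on $K(\Xi)$ form the cyclic group $\langle\sigma\rangle$ of order $d$ if $C$ is not hyperelliptic. If $C$ is hyperelliptic, they form the dihedral group $\langle\sigma,-j\rangle$ of order $2d$, where $j$ is a lift of the hyperelliptic involution.
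\end{proposition}

Throughout the paper, $\wtC'\to C'$ is a second cover with the same polarized Prym variety, and primes denote the objects attached to it. By Proposition \ref{prop:group}, $C$ is hyperelliptic if and only if $C'$ is, and we can choose $\sigma'$ so that $\sigma'=\sigma$ on $P$.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
The case $(g,d)=(2,6)$ is contained in \cite[Theorem 1.1]{BNOS}, so we exclude it. The genera of $\wtC/\langle j\rangle$ and $\wtC/\langle j\sigma\rangle$ add up to $(d-1)(g-1)$. Choose $j$ so that $C_0=\wtC/\langle j\rangle$ has genus $n\ge(d-1)(g-1)/2$. If $d_0$ is the order of $\sigma^2$, our assumptions give $n\ge3$ and
\begin{equation}\label{eq:hypineq}
d_0(n-2)>2n-2.
\end{equation}
The map $q:\wtC\to C_0$ is ramified, because the inertia groups of $\wtC\to\PP^1$ generate the dihedral group. Hence $q^*$ identifies $JC_0$ with $(1+j)P$, and $\Xi$ restricts to twice the principal polarization. Let $j'$ be the lift corresponding to $j$ under Proposition \ref{prop:group}. By the Torelli theorem we may identify $C_0'$ with $C_0$, compatibly with the endomorphism $\sigma+\sigma^{-1}$ of $JC_0$.

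This endomorphism is induced by the correspondence $R(q(x))=q(\sigma x)+q(\sigma^{-1}x)$. Therefore $R'(p)\sim R(p)+M$ for all $p\in C_0$ and a fixed $M\in JC_0$. Suppose $M\ne0$. The Riemann-Roch formula gives
\[
h^0(K_{C_0}-M)=n-1,\qquad h^0(K_{C_0}-M-R(p))\ge n-2.
\]
Thus the map $C_0\to\PP^{n-2}$ defined by $|K_{C_0}-M|$ identifies the $d_0$ points $q(\sigma^{2i}x)$ for general $x$. Its image has degree at least $n-2$, which contradicts \eqref{eq:hypineq}.

So $R'(p)\sim R(p)$. These divisors are equal for general $p$, since otherwise a $g^1_2$ would identify $d_0\ge3$ points. The correspondence $R$ generates the fibers of the degree-$d$ map $C_0\to\PP^1$, so this map is the same for both covers. Its Galois closure is $\wtC$, and $\langle\sigma\rangle$ is the only cyclic subgroup of index two in the Galois group.
\end{proof}

\begin{remark}\label{rem:seven}
For $(g,d)=(2,7)$, Theorem \ref{thm:hyp} disagrees with \cite[Theorem 1.1]{LO}, where the degree of $\cP_2[7]$ is stated to be $10$. That number comes from local degrees along a boundary fiber, and we have not traced the discrepancy. This case is not used below.
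\end{remark}

\emph{From now on $g\ge5$, $d\ge9$, and $C,C'$ are not hyperelliptic.} Put
\[
K=K_C,\qquad r=g-1,\qquad V_a=H^0(C,K+a\eta)\quad(a\in\ZZ/d\ZZ).
\]
Then $T_0P=\bigoplus_{a\ne0}V_a^*$, each summand has dimension $r$, and $\sigma$ acts on $V_a^*$ by $\zeta^a$ for a primitive $d$-th root of unity $\zeta$. We choose the generator $\eta'$ so that $V_a'=V_a$ for all $a\neq0$. Our goal is to prove that $(C,\eta)\simeq(C',\eta')$.

For $x\in C$, let $v(x)\in T_0P$ be the image of a nonzero tangent vector of $\wtC$ over $x$. It is defined up to scalars and up to $\sigma$, and its component $v_a(x)\in V_a^*$ is evaluation at $x$. Similarly we have $v'(y)\in T_0P$ for $y\in C'$.

The curve $C$ has at most one $g^1_3$. By Clifford's theorem, an effective divisor $R$ imposing at most one condition on $V_a$, $a\ne0$, has degree at most three, and in case of equality $R-a\eta$ is the $g^1_3$.

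\begin{lemma}\label{lem:para}
Let $a\ne0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The system $|K+a\eta|$ has a base point if and only if $a\eta\sim p-q$ for some $p,q\in C$. These points are unique, and the moving part is $|K-q|$.
\item The system is birational unless $a\eta\in\pi^*\Pic^0(E)$ for a double cover $\pi:C\to E$ of an elliptic curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Riemann-Roch formula. The image of $C$ has degree at least $g-2$. If the map is not birational, it therefore has degree two, there is no base point, and the image is a linearly normal curve of degree $g-1$ in $\PP^{g-2}$. Such a curve is elliptic, and both $K$ and $K+a\eta$ are pulled back from it.
\end{proof}

In the exceptional case of (ii) we call $a\eta$ \emph{elliptic}. Then $\pi^*$ is injective and $V_a=H^0(E,L+a\eta)$, where $\pi_*\cO_C=\cO_E\oplus\cO_E(-L)$ and $K=\pi^*L$.

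Let $\cB$ be the set of $a\ne0$ for which $|K+a\eta|$ has a base point. For $p\in C$ put
\[
I_p=\{i\in\ZZ/d\ZZ:\ p-i\eta\sim x_i\text{ for some }x_i\in C\}.
\]
Thus $p$ is a base point of $V_a$ exactly when $a\in I_p\setminus\{0\}$. Note that $C-C$ contains no point of order two.

\begin{lemma}\label{lem:cluster}
Let $m=|I_p|$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The differences $i-j$ of distinct elements of $I_p$ are pairwise distinct.
\item The subgroup generated by $I_p$ has order at least $m+(m-1)\binom m2$. If $d=9$, then $m\le2$.
\item If $a,2a,4a\in\cB$, then $3a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A coincidence in (i) would give a $g^1_2$.

For (ii), consider the $m\binom m2$ expressions $i_1+i_2-j$ with $i_1,i_2,j\in I_p$ and $j\ne i_1,i_2$. By (i), none of them lies in $I_p$. If $i_1+i_2-j=l_1+l_2-n$ for two different expressions, then $j\ne n$, and $x_{i_1}+x_{i_2}+x_n$ and $x_{l_1}+x_{l_2}+x_j$ are the divisors of the $g^1_3$ through $x_n$ and $x_j$. So there is at most one coincidence for each pair $\{j,n\}$, and the bound follows. For $d=9$, a triple satisfying (i) is affinely equivalent to $\{0,1,3\}$. Then $3x_1\sim2x_0+x_3$ and $3x_0\sim3x_3$, so the $g^1_3$ has two divisors through $x_0$, which is impossible.

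For (iii), write $ia\eta\sim p_i-q_i$ for $i=1,2,4$. The divisors $2p_1+q_2\sim2q_1+p_2$ and $2p_2+q_4\sim2q_2+p_4$ belong to the $g^1_3$. Comparing those through $p_2$ and those through $q_2$ gives $p_2=q_1$ and $q_2=p_1$. Hence $2a=-a$.
\end{proof}

We shall constantly use the following notation. Fix $k$ with $2k\ne0$ and put $\bar a=k-a$. Let $\omega\in V_k$ be general, and let $Z\subset C$ and $Z'\subset C'$ be its divisors. Each consists of $2r$ distinct points, and we call a point \emph{moving} if it is not a base point. For an $r$-element subset $D\subset Z$ put $D^c=Z\setminus D$. We define \emph{admissible} subsets $D$ and a set $I\subset\ZZ/d\ZZ$ as follows.
\begin{itemize}
\item If $V_k$ has a base point $p$, then $D$ is admissible when $p\in D$, and $I=I_p$.
\item If $k\eta$ is elliptic, then $Z=\pi^*(e_1+\dots+e_r)$. We call $D$ admissible when it has one point over each $e_i$, and put $I=\{0,k\}$.
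\item Otherwise every $D$ is admissible, and $I=\{0,k\}$.
\end{itemize}
If $k\eta$ is not elliptic, the monodromy group obtained by varying $\omega$ is the full symmetric group on the moving points of $Z$ \cite[Chapter III, \S1]{ACGH}. If $k\eta$ is elliptic, it permutes the $e_i$ arbitrarily and contains the exchange of the two points over any one $e_i$. An algebraic condition that holds for general $\omega$ and one ordering of $Z$ then holds for all orderings in the same orbit. We indicate this argument by the words ``by monodromy''.

\begin{lemma}\label{lem:general}
If $D$ is admissible, then $h^0(D-i\eta)=\dim V_i(-D)$ equals $1$ for $i\in I$ and $0$ otherwise.
\end{lemma}

\begin{proof}
We can write $D=D_0+x$ with $D_0$ a general divisor of degree $g-2$, and $D^c$ also contains such a divisor. Hence $V_i(-D_0)$ is spanned by one section $\beta$ for $i\ne0$, and $h^0(D)=\dim V_k(-D^c)=1$. It remains to decide when $\beta(x)=0$.

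If $x=p$ is a base point of $V_k$, this happens exactly when $i\in I_p$. If $V_k$ is base-point-free and birational, then by monodromy $\beta$ vanishes on $Z$, so $i=k$. If $k\eta$ is elliptic, then by monodromy $\beta$ vanishes on the fiber of $\pi$ through $x$. So the general member of $|K+i\eta|$ contains a varying fiber of $\pi$, and the system factors through $\pi$. Then $V_i(-D)=H^0(E,(i-k)\eta)$, and again $i=k$.
\end{proof}

\section{The cubic equations}\label{sec:cubic}

Identify $\Pic^{d(g-1)}(\wtC)$ with $J\wtC$ by means of the pullback of a theta characteristic of $C$. Let $\vartheta$ be the canonical theta function \cite[\S3.2]{BL} of the theta divisor. It is an eigenfunction of $\sigma$ and does not vanish identically on $T_0B$, so it is $\sigma$-invariant. Since $T_0B$ and $T_0P$ are orthogonal, the functions
\[
\theta_e(z)=\vartheta(e+z)\qquad(e\in T_0B,\ z\in T_0P)
\]
are canonical theta functions of one symmetric line bundle $\mathcal L$ of class $\Xi$. Translations by $K(\Xi)\subset B$ permute their divisors. As the theta group acts irreducibly, they span the space $\cS$ of all canonical theta functions of $\mathcal L$. In particular, every $\theta\in\cS$ is $\sigma$-invariant and has no linear term.

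\begin{lemma}\label{lem:space}
One has $\cS'=\cS$.
\end{lemma}

\begin{proof}
Write $\mathcal L'$ as the translate of $\mathcal L$ by $w\in P$. Since $\sigma$ preserves every divisor in $|\mathcal L|$ and in $|\mathcal L'|$, translation by $(1-\sigma)w$ preserves every divisor in $|\mathcal L|$. The group $K(\Xi)$ acts faithfully on $|\mathcal L|$, so $\sigma w=w$. Invariant line bundles descend to $C$, hence $w\in B\cap P=K(\Xi)$.
\end{proof}

Put $\Theta_i=\{M\in\Pic^{g-1}(C):h^0(M-i\eta)>0\}$. For $M\notin\Theta_i$, let $S_i(x,y)$ be the Szeg\H o kernel of $M-i\eta$. This is the unique section of $(M-i\eta)\boxtimes(K-M+i\eta)$ with a simple pole of residue one along the diagonal. As a function of $M$ it has a simple pole along $\Theta_i$. At a smooth point of $\Theta_i$ its residue is a nonzero multiple of $s_i(x)t_i(y)$, where $s_i$ spans $H^0(M-i\eta)$ and $t_i$ spans $H^0(K-M+i\eta)$.

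The Szeg\H o kernel of $f^*M$ is $S=\frac1d\sum_iS_i$, and it is $\sigma$-invariant. Let $e\in T_0B$ correspond to $f^*M$. Fay's identity \cite[Corollary 2.19]{Fay} states that, with the classical theta function $\vartheta_{\rm cl}$ and the prime form $\mathsf E$,
\begin{equation}\label{eq:fay}
\frac{\vartheta_{\rm cl}\bigl(e+\sum_i(y_i-x_i)\bigr)}{\vartheta_{\rm cl}(e)}\cdot
\frac{\prod_{i<j}\mathsf E(x_i,x_j)\mathsf E(y_j,y_i)}{\prod_{i,j}\mathsf E(x_i,y_j)}
=\pm\det\bigl(S(x_i,y_j)\bigr).
\end{equation}
Here $\vartheta_{\rm cl}/\vartheta$ is the exponential of a quadratic polynomial.

For a subset $J\subset\ZZ/d\ZZ$ put $\alpha=\sum_{i\in J}\sigma^i$ and $\alpha^*=\sum_{i\in J}\sigma^{-i}$. For an odd function $\theta\in\cS$ expand into homogeneous terms
\[
\theta(\alpha z)-\theta(\alpha^*z)=Q_3(z)+Q_5(z)+\cdots.
\]
We call the equations $Q_3=0$, for all $J$ and $\theta$, the \emph{cubic equations}. By Lemma \ref{lem:space} they are the same for both covers. We use the same symbol for a form and for its symmetric multilinear form.

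\begin{proposition}\label{prop:cubic}
Let $u$ be a local coordinate on $\wtC$ or $\wtC'$, and let $v=v(u)\in T_0P$ be the image of $\partial/\partial u$. Then
\[
Q_3(v)=0,\qquad 8\,Q_5(v)+Q_3(v,v,\ddot v)=0.
\]
\end{proposition}

\begin{proof}
Let $x,y\in\wtC$ be distinct nearby points, and let $z\in T_0P$ be the projection of the abelian integral from $x$ to $y$. The value $S(\sigma^ix,\sigma^jy)$ depends only on $i-j$. So the matrices of these values indexed by $J$ and by $-J$ are transposes of each other. Since $\alpha=\alpha^*$ on $T_0B$, identity \eqref{eq:fay} shows that $\vartheta(e+\alpha z)$ and $\vartheta(e+\alpha^*z)$ have the same divisor as functions of $e\in T_0B$. They also have the same factor of automorphy, so they are proportional. Thus
\[
\theta(\alpha z)=c(x,y)\,\theta(\alpha^*z)\qquad\text{for all }\theta\in\cS.
\]
A $\sigma$-invariant quadratic form takes the same value at $\alpha z$ and $\alpha^*z$. Choosing $\theta$ with $\theta(0)\ne0$, we find $c=1+O(|z|^3)$. For odd $\theta$ it follows that $\theta(\alpha z)-\theta(\alpha^*z)=O(|z|^6)$. Now substitute $z=\int_{u-t}^{u+t}v=2tv+\frac13t^3\ddot v+O(t^5)$ and take the coefficients of $t^3$ and $t^5$.
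\end{proof}

Let $v=\sum v_a$ be any solution of the cubic equations, and let $T$ be the cubic term of any $\theta\in\cS$. Inclusion-exclusion over $J\subset\{i,j,l\}$ gives
\[
T(\sigma^iv,\sigma^jv,\sigma^lv)=T(\sigma^{-i}v,\sigma^{-j}v,\sigma^{-l}v)\qquad\text{for distinct }i,j,l.
\]
For arbitrary $i,j,l$ the difference of the two sides is $\sum_{a+b+c=0}\zeta^{ai+bj+cl}\,\Omega(a,b,c)$, where
\[
\Omega(a,b,c)=T(v_a,v_b,v_c)-T(v_{-a},v_{-b},v_{-c}).
\]
The Fourier transform of a translation-invariant function supported on $i=j$ depends only on $c$. Since $\Omega$ is symmetric and odd, there is an odd function $w$ on $\ZZ/d\ZZ$ with
\begin{equation}\label{eq:coboundary}
\Omega(a,b,c)=w_a+w_b+w_c\qquad(a+b+c=0).
\end{equation}

We apply this to $\theta=\theta_e/\theta_e(0)$. Take three pairs of points in \eqref{eq:fay}, put $y_i=x_i+\epsilon_i$, and compare the coefficients of $\epsilon_1\epsilon_2\epsilon_3$ in the logarithms. This expresses the third derivative of $\log\vartheta$ as the sum of the two cyclic products of $S$. Hence, up to a fixed nonzero factor, the tensor $T$ is
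\begin{equation}\label{eq:third}
\sum_{i,j,l\ \rm distinct}\bigl(S_i(x,y)S_j(y,z)S_l(z,x)+S_i(x,z)S_j(z,y)S_l(y,x)\bigr).
\end{equation}
A term contributes to the component $V_a\otimes V_b\otimes V_c$ in which $a,b,c$ are the successive differences of its indices. Thus the $\Omega(a,b,c)$ are meromorphic functions of $M$. Being of the form \eqref{eq:coboundary} is a linear condition, so it is inherited by their residues and Laurent coefficients.

\begin{lemma}\label{lem:same}
If $|I_p|\ge3$, then $I_p=I'_{p'}$ for some $p'\in C'$.
\end{lemma}

\begin{proof}
Let $v=v'(y)$ with $y$ general, and let $M=p+D_0$ with $D_0$ general of degree $g-2$. Along a general arc through $M$, let $\Omega_{ijl}$ be the coefficient of the third-order pole of $\Omega(j-i,l-j,i-l)$. By \eqref{eq:third}, it vanishes unless a translate of $\pm\{i,j,l\}$ lies in $I_p$. For distinct $i,j,l\in I_p$, Lemma \ref{lem:cluster}(i) shows that it is a nonzero multiple of
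\begin{equation}\label{eq:binomial}
v(s_it_j)v(s_jt_l)v(s_lt_i)-v(s_lt_j)v(s_it_l)v(s_jt_i).
\end{equation}
Choose $n$ so that none of $n$, $i+j-n$, $j+l-n$, $l+i-n$ lies in $I_p$. With $m=|I_p|$, this excludes at most $4m-6<m(m-1)+1\le d$ values. By Lemma \ref{lem:cluster}(i) we have $\Omega_{ijn}=\Omega_{jln}=\Omega_{lin}=0$. By \eqref{eq:coboundary} their sum is $\Omega_{ijl}$, so \eqref{eq:binomial} vanishes.

Both $V_{j-i}$ and $V_{j-l}$ are isomorphic to $H^0(K-x_j)$. So $v_{j-i}$ and $v_{j-l}$ define two lines through $x_j$ in the canonical space, and both $s_it_j$ and $s_lt_j$ correspond to the hyperplane spanned by $x_j+D_0$. Project from $g-3$ of the points of $D_0$ and let the last point vary. Then \eqref{eq:binomial} says that two products of three linear forms agree on a plane curve of degree $g+1$. Hence the two triples of lines coincide, and since the projection is general they already coincide in the canonical space. These lines move with $y$, so none of them joins two of $x_i,x_j,x_l$. Therefore $v_{j-i}$ and $v_{j-l}$ define the same line.

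Take $j=0$. The systems $|K_{C'}-i\eta'|$, $i\in I_p\setminus\{0\}$, all have the same moving part, which must be of the form $|K_{C'}-p'|$. Thus $I_p\subset I'_{p'}$, and equality follows by symmetry.
\end{proof}

Now let $D\subset Z$ be admissible and take $M=\cO(D)$. Then $\omega=s_0t_k$, and we put $\tilde\omega=s_kt_0\in V_{-k}$. For $a,\bar a\notin I$ define
\[
A_a=t_k(x)S_a(x,y)s_0(y)+t_k(y)S_{\bar a}(y,x)s_0(x)\in V_{\bar a}\otimes V_a.
\]
The poles along the diagonal cancel. Define $\tilde A_a$ by replacing $t_k,s_0$ with $t_0,s_k$. We regard
\[
\Delta_a=A_a\,\tilde\omega-\tilde A_a\,\omega
\]
as a cubic form on $T_0P$.

\begin{proposition}\label{prop:edge}
Let $v$ satisfy the cubic equations, and let $\cN$ be either $I\cup(-I)$ or $(I-k)\cup(k-I)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $I=\{0,k\}$, then $\Delta_a(v)$ is independent of $a$.
\item If $k=2c$ and $c,j,c+j,c-j\notin\cN$, then $c,c\pm j\notin I$ and $\Delta_{c+j}(v)=\Delta_c(v)$.
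\item If $d$ is even, $k=2$, and $I$ consists of even residues, then $\Delta_1(v)=\Delta_{-2}(v)$.
\end{enumerate}
These are linear consequences of the cubic equations, so they also hold over the dual numbers.
\end{proposition}

\begin{proof}
Take the residue of \eqref{eq:third} along $\Theta_0$ for the first choice of $\cN$, and along $\Theta_k$ for the second. Restrict to a general arc through $M$ in that divisor. Then take the Laurent coefficient whose order is that of the pole of $S_k$, respectively $S_0$. We obtain an odd function $w$ such that
\begin{align}
w_a+w_b&=w_{a+b}&&\text{if }a,b,a+b\notin\cN,\label{eq:additive}\\
w_a+w_{\bar a}+w_{-k}&=\nu_a\Delta_a(v)&&\text{if }a,\bar a\notin\cN\setminus\{-k\}.\label{eq:residue}
\end{align}
Here $\nu_a$ is the number of entries of $(a,\bar a,-k)$ equal to $-k$. Indeed, in the first case no term has a pole along the arc. In the second case only the terms containing both $S_0$ and $S_k$ do.

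(i) It suffices to prove $w_e=0$ for $e\ne\pm k$. Let $a,b\notin\{0,\pm k,-2k\}$. If $a-b\ne\pm k$, then \eqref{eq:additive} gives $w_{a+k}-w_a=w_{b+k}-w_b$. There are at least five such residues $a$, so this difference is the same for all of them. Replace $w_k$ temporarily by this common value, and $w_{-k}$ by its negative. Then $w_{a+e}=w_a+w_e$ for all $a$, provided that $e\ne\pm k,\pm2k$. Summing over $a$ gives $w_e=0$. Finally, if $2k\ne-k$, choose $a\notin\{0,\pm k,\pm2k,3k,4k\}$ to get $w_{2k}=w_a+w_{2k-a}=0$.

(ii) The first assertion is immediate for either choice of $\cN$. By \eqref{eq:additive} we have $w_{c+j}+w_{c-j}=2w_c$, and \eqref{eq:residue} applies.

(iii) By Lemma \ref{lem:cluster}(i) we have $-2,4\notin I$, and we can choose $\cN$ with $4\notin\cN$. For even $e\notin\cN$ we have $w_{a+e}=w_a+w_e$ for all odd $a$, hence $w_e=0$. Lemma \ref{lem:cluster}(ii) and $d\ge10$ give $d/2>4(|I|-1)$. So these $e$, together with $0$, make up more than half of the even residues and generate them. Thus $w$ is constant on the odd residues. Being an odd function, it vanishes there. Now \eqref{eq:residue} gives $\Delta_1(v)=w_{-2}=\Delta_{-2}(v)$.
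\end{proof}

For $v=v'(y)$ with $y\in Z'$ we have $\Delta_a(v)=A_a(v)\tilde\omega(v)$. The next lemma allows us to cancel the second factor.

\begin{lemma}\label{lem:nonzero}
Let $D$ be admissible and let $y\in Z'$ be a moving point. Then $\tilde\omega(v'(y))\ne0$, except possibly in the following situation:
\begin{itemize}
\item[$(*)$] there is an identification $C'=C$ under which $k\eta'\sim k\eta\sim p-q$, and $v'_{\pm k}(x)$ is proportional to $v_{\pm k}(x)$ for general $x$.
\end{itemize}
In situation $(*)$ the conclusion still holds when $y\notin D$.
\end{lemma}

\begin{proof}
The section $\tilde\omega$ cannot vanish at all moving points of $Z'$. Otherwise $2k\eta'=0$ if there is no base point, and $C'$ has a $g^1_2$ if there is one.

Suppose that $C$ and $C'$ have different images in $\PP(V_k^*)$. Loops around the dual hypersurface of the image of $C'$ fix $Z$ pointwise, and they permute the hyperplane section of that image transitively. So if $\tilde\omega$ vanishes at one moving point of $Z'$, it vanishes at all of them. Here we use that, when $k\eta'$ is elliptic, $\tilde\omega$ is also pulled back from the elliptic curve.

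Suppose that the images coincide. If they are elliptic, the monodromy is transitive on the pairs $(D,e_i)$, and we conclude as before. Otherwise we may identify $C'=C$. If there is no base point, we again conclude by monodromy, since the divisor of $\tilde\omega$ is the same for $D$ and $D^c$.

There remains the case $k\eta\sim p-q$ and $D=p+D_0$. In the canonical space, $v'_{-k}(y)$ defines a line $\ell$ through $p$, and $\tilde\omega$ is the hyperplane spanned by $p+D_0$. The points of $Z-p$ are in general position in a hyperplane not containing $p$. If $\ell\subset\langle p,D_0\rangle$ for some $D_0\not\ni y$, then by monodromy this holds for all such $D_0$, which is impossible. If it holds for some $D_0\ni y$, then by monodromy $\ell=\langle p,y\rangle$. The moving parts of $|K-k\eta|$ and $|K-k\eta'|$ then agree, and we are in situation $(*)$.
\end{proof}

\section{Configurations on a paracanonical divisor}\label{sec:config}

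For $a\ne0,k$, restriction embeds $V_a$ in $U_a=H^0(Z,K+a\eta)\simeq\CC^Z$. The spaces $U_a$ and $U_{\bar a}$ are dual under $(\beta,\gamma)\mapsto\sum_{x\in Z}\Res_x(\beta\gamma/\omega)$, and $V_{\bar a}=V_a^\perp$. Thus
\[
(V_a\otimes V_{\bar a})^*=\Hom(V_a,U_a/V_a)
\]
is the tangent space to the Grassmannian at $V_a$. Let $p_D$ denote the Pl\"ucker coordinates. For a tangent vector $\xi$ and $p_D(V_a)\ne0$, put $F_\xi(D)=\xi(\log p_D)$. This function is defined up to an additive constant, and equalities between such functions are understood accordingly. For $v\in T_0P$ put
\[
\xi_a=v_a\otimes v_{\bar a},\qquad F_a=F_{\xi_a}.
\]

\begin{lemma}\label{lem:F}
Let $a,\bar a\notin I$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $F_{\bar a}(D)=-F_a(D^c)$. For admissible $D$, one has $A_a(v)=F_a(D^c)-F_a(D)$.
\item Let $x\in D$ and $z\in D^c$ be such that $p_D$ and $p_{D-x+z}$ are nonzero. Let $\beta$ span $V_a(-D+x)$ and let $\gamma$ span $V_{\bar a}(-D^c+z)$. Then
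\[
F_a(D-x+z)-F_a(D)=\frac{v_a(\beta)\,v_{\bar a}(\gamma)}{\Res_z(\beta\gamma/\omega)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\in U_a$ represent $v_{\bar a}$, and let $\Pi_D\mu$ be the element of $V_a$ that agrees with $\mu$ on $D$. The subspace $\{\beta+tv_a(\beta)\mu:\beta\in V_a\}$ has Pl\"ucker coordinates
\begin{equation}\label{eq:line}
p_D(V_a)\bigl(1+tF_a(D)\bigr),\qquad F_a(D)=v_a(\Pi_D\mu).
\end{equation}
The adjoint of the projection $\Pi_D$ of $U_{\bar a}$ is the projection $1-\Pi_{D^c}$ of $U_a$. This gives the first formula. Pairing $\mu$ with the first summand of $A_a$ gives the section
\[
s_0(y)\sum_{x\in D}\Res_x\frac{\mu(x)S_a(x,y)}{s_0(x)}\in V_a.
\]
With $S_a\sim1/(x-y)$, it equals $-\mu$ on $D$, so it is $-\Pi_D\mu$. Similarly the second summand gives $\Pi_{D^c}\mu$. This proves (i). For (ii), choose $\mu$ vanishing on $D$. Then $\Pi_D\mu=0$, $\Pi_{D-x+z}\mu=\beta\mu(z)/\beta(z)$ and $v_{\bar a}(\gamma)=\Res_z(\mu\gamma/\omega)$.
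\end{proof}

For the rest of this section $k\eta$ and $k\eta'$ are not elliptic, and we consider only indices with $a,\bar a\notin I$. By Lemma \ref{lem:general} and duality, all $p_D(V_a)$ are nonzero. Given $D$, let $(\beta_x)_{x\in D}$ be the basis of $V_a$ dual to $D$, and put $X_{xz}=\beta_x(z)$ for $z\in D^c$. With $\lambda_x=v_a(\beta_x)$ and $\mu$ vanishing on $D$, Lemma \ref{lem:F}(ii) reads
\begin{equation}\label{eq:exchange}
F_a(D-x+z)-F_a(D)=\xi_a(\log X_{xz})=\lambda_x\mu_z/X_{xz}.
\end{equation}
In particular $F_\xi$ determines $\xi$.

We write $V_a\sim V_b$ if a diagonal isomorphism $U_a\to U_b$ carries $V_a$ to $V_b$. Such an isomorphism is unique up to a scalar. The diagonal matrices give a subspace
\[
\ft_a\simeq\CC^Z/\CC\quad\text{of}\quad(V_a\otimes V_{\bar a})^*.
\]
It is spanned by the vectors $v_a(x)\otimes v_{\bar a}(x)$ for the moving points $x\in Z$. The element $\phi\in\CC^Z$ has $F_\phi(D)=\sum_{x\in D}\phi_x$.

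Let $p\in Z$ be the base point if there is one, and any point otherwise. A \emph{frame} consists of four points $x_1=p,x_2,x_3,x_4$ of $Z$ and a set $D_1$ of $r-2$ further points. The monodromy permutes the frames transitively. Abbreviate $D_1+x_i+x_j$ by $ij$, and put
\[
G_a=(p_{12}p_{34},\,-p_{13}p_{24},\,p_{14}p_{23})(V_a),\qquad
F^\pm=(F_{12}\pm F_{34},\,F_{13}\pm F_{24},\,F_{14}\pm F_{23}).
\]
The entries of $G_a$ have sum zero, and the line $\CC G_a$ records the cross-ratio $\chi_a$ of the four points in the pencil $V_a(-D_1)$. The Pl\"ucker relation for \eqref{eq:line} gives
\begin{equation}\label{eq:plucker}
G_a\cdot F_a^+=0,\qquad G_a\cdot(F_a^-)^2=G_a\cdot(F_a^+)^2,
\end{equation}
where squares are taken entrywise.

For $D\ni p$, the ratios $X_{pz_1}X_{xz_2}/X_{pz_2}X_{xz_1}$ are cross-ratios of frames. They determine $X$ up to scaling of rows and columns, also to first order. By monodromy we obtain two criteria:
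\begin{itemize}
\item $V_a\sim V_b$ if and only if $G_a$ and $G_b$ are proportional for one frame, or equivalently for all frames;
\item $\xi\in\ft_a$ if and only if $F_\xi^+$ is a constant vector for all frames.
\end{itemize}

\begin{proposition}\label{prop:two}
Let $k=2c$ with $c$ a unit, and suppose $V_b\not\sim V_c$. If $F_b=F_c$ for $v=v'(y)$ and every moving $y\in Z'$, then $(C,\eta)\simeq(C',\eta')$.
\end{proposition}

\begin{proof}
The vectors $G_b,G_c$ span the plane of vectors with sum zero. By \eqref{eq:plucker}, both $F_c^+$ and $(F_c^-)^2$ are constant vectors. The first fact gives $\xi_c=\phi\in\ft_c$. The second gives
\[
(\phi_{x_1}-\phi_{x_2})(\phi_{x_3}-\phi_{x_4})=0
\]
for every frame. So $\phi$ takes three equal values on any four points including $p$, and hence $\phi$ is constant outside a single point $x\in Z$. Since $\xi_c\ne0$, it follows that $v'_c(y)$ is proportional to $v_c(x)$.

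The system $|K+c\eta|$ is birational, so $y\mapsto x$ is a nonconstant map $C'\to C$, hence an isomorphism. It identifies the moving parts of $|K+c\eta|$ and $|K+c\eta'|$. Since $x\in Z$, it does the same for $k$. Suppose $c\eta\ne c\eta'$. Then $c\eta\sim p_1-q_1$ and $c\eta'\sim p_1'-q_1$ with $p_1\neq p_1'$. Hence $k\eta\ne k\eta'$, so $k\eta\sim p_2-q_2$ and $k\eta'\sim p_2'-q_2$ with $p_2\ne p_2'$. But then $2q_1+p_2$ and $2q_1+p_2'$ both belong to the $g^1_3$, a contradiction.
\end{proof}

In odd degree the relations have three terms. To reduce them to two terms we use both curves symmetrically.

\begin{proposition}\label{prop:three}
Let $k=2c$ and $b,\bar b,c\notin I\cup I'$, and suppose $V_b\not\sim V_c$ on $Z$. Assume that
\[
F_b+F_{\bar b}=2F_c
\]
holds on $Z$ for $v'(y)$ and every moving $y\in Z'$, and on $Z'$ for $v(x)$ and every moving $x\in Z$. Then $F_b=F_c$ on $Z$ for all these $v'(y)$.
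\end{proposition}

\begin{proof}
By duality we also have $V_{\bar b}\not\sim V_c$. Letting $y$ vary, we regard $F_a$ as taking values in the algebra $\cF$ of functions on the moving points of $Z'$.

\emph{Step 1: $\xi_c\in\ft_c$ for all $y$.} If $V_b\sim V_{\bar b}$, then $F_c^+$ is orthogonal to $G_b$ and $G_c$, and we are done. So assume that $G_b,G_{\bar b},G_c$ are pairwise independent. Modulo constant vectors, the three $F_a^+$ lie on three distinct lines in a plane. The relation therefore shows that the three derivatives $\xi_a(\chi_a)\in\cF$ span the same space $\CC\Psi$. Suppose $\Psi\ne0$. By monodromy this holds for every frame.

We claim that $\CC\Psi$ does not depend on the frame. Fix $D_1$ and four further points $z_1,\dots,z_4\neq p$. Let $u_i$ be the coordinate of $z_i$ in the pencil $V_a(-D_1)$, with $p$ at infinity. For the frame that omits $z_i$, the derivative $\xi_a(\chi_a)$ is a nonzero multiple of
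\[
\sum_{l=1}^4\frac{(u_l-u_i)\,\xi_a(u_l)}{\prod_{n\ne l}(u_l-u_n)}.
\]
This is an affine function of $u_i$. If the four elements span a plane, the four lines they generate have the cross-ratio of $u_1,\dots,u_4$. That cross-ratio is then the same for $b$ and $\bar b$. By monodromy, some diagonal map $h$ carries $V_b|_{Z-p}$ to $V_{\bar b}|_{Z-p}$. Taking orthogonals, we see that $h$ carries $V_b(-p)$ to $V_{\bar b}(-p)$. So $h$ extends over $p$, contrary to $V_b\not\sim V_{\bar b}$.

Thus $\CC\Psi$ is unchanged when one of $x_2,x_3,x_4$ is exchanged with a point outside the frame. Since $F_c(D^c)=-F_c(D)$, it is also unchanged when $D_1$ is exchanged with the set of points outside the frame. This proves the claim. The zeros of $\Psi$ are the $y$ with $\xi_c\in\ft_c$. This set is invariant under monodromy, so it is empty and $\Psi$ is invertible.

Modulo $\CC\Psi$, each $F_a$ is now of the form $\sum_{x\in D}\phi_x$. By Lemma \ref{lem:F}(i) and the relation, we may take the same $\phi\in\cF^Z$ for $b,\bar b,c$. Hence
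\[
F_b=F_c+\Psi W,\qquad F_{\bar b}=F_c-\Psi W
\]
for a scalar function $W$. By \eqref{eq:plucker}, $G_a\cdot(F_a^-)^2\in\CC\Psi^2$ for each $a$. Scale the $G_a$ so that $G_b+G_{\bar b}=G_c$. Adding the statements for $b$ and $\bar b$, subtracting the one for $c$, and dividing by $\Psi$, we get
\begin{equation}\label{eq:linear}
\sum_{i=1}^3(G_b-G_{\bar b})_i\,W^-_i\,(F_c^-)_i\in\CC\Psi.
\end{equation}

The entries of $F_c^-$ are linearly independent modulo $\Psi$. Otherwise, by monodromy, any three of the $\phi_x-\phi_p$ would be dependent modulo $\Psi$. The map $\xi_c:V_c\otimes V_c\to\cF$ would then have rank at most $3$, whereas its rank is $\dim\ft_c'=2r-1$. So \eqref{eq:linear} forces some entry of $W^-$ to vanish, and by monodromy $W^-=0$ for all frames. That is, $W(D_1+p+x_2)=W(D_1+x_3+x_4)$. Varying $x_2$ shows that $W$ is constant. Then $F_c^+$ is orthogonal to both $G_b$ and $G_c$, so $\Psi=0$, a contradiction.

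\emph{Step 2.} By Step 1 and equality of dimensions, $\ft_c'=\ft_c$. Consider the isomorphism
\[
\kappa:\ft_b'\simeq\CC^{Z'}/\CC\simeq\ft_c'=\ft_c\simeq\CC^Z/\CC\simeq\ft_b.
\]
For $v=v'(y)$ we have $F_{\kappa\xi_b}=F_c$, so it suffices to show that $\kappa$ is the identity. If $V_b\not\sim V_{\bar b}$ on $Z$, then $F_b^+$ is orthogonal to $G_b$ and $G_{\bar b}$. Hence $\xi_b\in\ft_b$ and $F_b=F_{\bar b}=F_c$, as required. If $V_b\not\sim V_{\bar b}$ on $Z'$, the same argument shows that $\kappa^{-1}$ is the identity.

In the remaining case we have two identifications of $V_b$ with $V_{\bar b}$. Let $\tau,\tau'$ be the corresponding transpositions of $(V_b\otimes V_{\bar b})^*$. They preserve rank, and $\tau$ fixes $\ft_b$ pointwise. The two assumed relations say that
\[
\kappa=\tfrac12(1+\tau)\ \text{ on }\ft_b',\qquad \kappa^{-1}=\tfrac12(1+\tau')\ \text{ on }\ft_b.
\]
For $\xi=v_b(x)\otimes v_{\bar b}(x)\in\ft_b$ this gives $\frac12(1+\tau)\tau'\xi=\xi$. A tensor of rank one whose symmetrization has rank one is symmetric. Hence $\tau'\xi=\xi$ and $\kappa^{-1}\xi=\xi$. These $\xi$ span $\ft_b$.
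\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section neither $2\eta$ nor $2\eta'$ is elliptic. We have to find indices for which Proposition \ref{prop:edge} applies and $V_b\not\sim V_c$.

\subsection*{Odd degree}

\begin{lemma}\label{lem:psi}
Let $k=2c$ be a unit, with $c\notin\cB$ and $b,\bar b\notin I$. Let $\psi$ be a rational function on $\Pic^{g-1}(C)$ with divisor $\Theta_b+\Theta_{\bar b}-2\Theta_c$. If $V_b\sim V_c$ on the general $Z$, then $\psi(D)$ is independent of $Z$ and of $D\subset Z$.
\end{lemma}

\begin{proof}
Up to a constant, $\psi(D)=p_D(V_b)p_D(V_{\bar b})/p_D(V_c)^2$. If $V_b=hV_c$, then $V_{\bar b}=h^{-1}V_c$. So $\psi(D)$ depends only on $Z$ and defines a rational function on $|K+k\eta|$. To exclude poles, it suffices to show that the general member $Z$ of any hypersurface contains a divisor $D$ of degree $r$ with $V_c(-D)=0$.

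Such a $Z$ has at most one multiple point $x$, and its multiplicity is at most three. This is standard for the dual hypersurface of the curve. For a hyperplane with a nonreduced fixed divisor it follows from Bertini's theorem and the Clifford bound of Section \ref{sec:prelim}. If $Z$ is reduced, let $x$ be any of its points. Since $c\notin\cB$, the point $x$ imposes a condition on $V_c$, and $V_c(-Z+x)=H^0(x-c\eta)=0$. The divisor $Z-x$ is reduced except possibly for a double point at $x$. So we can select from it, beginning at $x$, a subdivisor imposing $r$ independent conditions.
\end{proof}

\begin{proposition}\label{prop:odd}
If $d$ is odd, then $(C,\eta)\simeq(C',\eta')$.
\end{proposition}

\begin{proof}
We will find a unit $k=2c$ and an index $b$ such that $V_b\not\sim V_c$ on $Z$, and such that Proposition \ref{prop:edge} gives $\Delta_b=\Delta_c$ for both curves. This suffices. In situation $(*)$ we are done, since $k$ is a unit. Otherwise Lemmas \ref{lem:nonzero} and \ref{lem:F}(i) give the hypotheses of Proposition \ref{prop:three}, and Proposition \ref{prop:two} applies.

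\emph{Case 1: $\cB\cup\cB'$ contains no unit.} Proposition \ref{prop:edge}(i) applies to every unit $k$. Suppose that $V_{-k}\sim V_{k/2}$ for all of them. The intersection $\Theta_0\cap\Theta_k$ is irreducible by monodromy, and it lies in no other $\Theta_i$ by Lemma \ref{lem:general}. So $Y_k=\Theta_{-k}\cdot\Theta_0\cdot\Theta_k$ is a cycle of codimension three. Let $t$ denote translation by $\eta$. By Lemma \ref{lem:psi},
\[
Y_k+t^kY_k=2\,t^{k/2}Y_{k/2}.
\]
Give cycles the Euclidean norm for which distinct subvarieties are orthonormal. Then $\|Y_{k/2}\|\le\|Y_k\|$, with equality only if $t^kY_k=Y_k$. Halving permutes the units, so equality holds. Thus $Y_1$ is the pullback of a cycle on the quotient by $\langle\eta\rangle$.

Choose a symplectic basis $\lambda_i,\mu_i$ of $H_1(C,\ZZ)$ with $\eta=\lambda_1/d$. A class pulled back from the quotient takes a value divisible by $d$ on $\lambda_1\wedge\mu_1\wedge\dots\wedge\lambda_3\wedge\mu_3$. The class $[\Theta_0]^3$ takes the value $\pm6$. This contradicts $d\ge9$.

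\emph{Case 2: $\cB\cup\cB'$ contains a unit.} We may assume that $\cB$ does. By Lemma \ref{lem:cluster}(iii), there is a unit $k=2c\in\cB$ with $c\notin\cB$. Write $k\eta\sim p-q$ and $m=|I_p|$.

We first find $j$ as in Proposition \ref{prop:edge}(ii). For a given $\cN$, at most $6m-5$ values of $j$ are excluded. By Lemma \ref{lem:cluster}(ii) this is less than $d$, unless $m=3$ and $d\in\{11,13\}$. In these cases put $u=k/4$. Then $j=u$ works for one choice of $\cN$, unless the differences in $I_p$ are $\pm u,\pm3u,\pm4u$. If this happens for $d=13$, take $j=8u$ and $\cN=\{0,\pm u,\pm4u\}$. If it happens for $d=11$, then $4u,8u\in\cB$, so $u/2=-16u\notin\cB$. We then replace $k$ by $u$, and take $j=3u$ and the same set $\cN$.

By Lemma \ref{lem:same}, the set $I'$ equals $I$ or $\{0,k\}$. So the same $j$ works for $C'$. Put $b=c+j$, and suppose that $V_b\sim V_c$.

Let $D_1$ be general of degree $g-3$. For $a=b,\bar b,c$ let $N_a$ be the unique divisor in $|K+a\eta-p-D_1|$. It is nonspecial of degree $g$, and it is the restriction of $\Theta_a$ to the curve $p+D_1+C$. Lemma \ref{lem:psi} gives $N_b+N_{\bar b}=2N_c$. Therefore
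\[
j\eta\sim N_b-N_c=\sum_xn_x\,x,\qquad|n_x|\le\operatorname{mult}_xN_c.
\]
Now vary $D_1$. The class $j\eta$ is constant, and the points of $N_c$ impose independent conditions on $H^0(K)$. By Abel's theorem, the points with $n_x\ne0$ do not move. They lie in the fixed divisor of $|K+c\eta-p|$, which has degree at most two. So this divisor is $x_1+x_2$ with $j\eta\sim x_1-x_2$, and $p+x_1+x_2-c\eta$ is the $g^1_3$.

Doubling, we get $p+q+2x_1+2x_2\in|2g^1_3|$. Since $h^0(2g^1_3)=3$, this divisor is a sum of two fibers. As $p\ne q$, the fibers are disjoint, so they are $2x_1+p$ and $2x_2+q$, up to exchanging $p$ and $q$. Hence $2j=\pm k$, that is, $j=\pm c$. This contradicts $c\pm j\notin\cN$.
\end{proof}

\subsection*{Even degree}

\begin{proposition}\label{prop:even}
If $d$ is even, then $(C,\eta)\simeq(C',\eta')$.
\end{proposition}

\begin{proof}
Take $k=2$, $c=1$, $j=d/2$ and $b=\bar b=1+j$. We check that Proposition \ref{prop:edge}(ii) applies. The set $I$ has no difference of order two. If both choices of $\cN$ fail, then one contains $\pm1$ and the other contains $\pm b$. By Lemma \ref{lem:cluster}(i), up to the reflection $i\mapsto2-i$ we have $I\supset\{-1,0,2,j+3\}$. Then $3x_0\sim2x_{-1}+x_2$ and $x_0+2x_{j+3}\sim3x_2$. This gives two divisors of the $g^1_3$ through $x_0$, which is impossible.

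Next we show that $V_b\not\sim V_1$. Both spaces equal their own orthogonals. If $V_b=hV_1$, then $h^2V_1=V_1$, and we may assume $h^2=1$. So $h$ is a lift of $Z$ to the \'etale double cover $C_2\to C$ defined by $j\eta$, and it is unique up to the deck involution. Consider the triples $(\omega,x,z)$, where $x,z\in C_2$ lie over distinct moving points of $Z$. They form an open subset of a vector bundle over an open subset of $C_2\times C_2$, hence an irreducible variety. The condition that $x$ and $z$ lie in the same lift would disconnect this variety.

Outside situation $(*)$ we obtain $F_b=F_1$, and Proposition \ref{prop:two} finishes the proof. So assume $(*)$. Then $Z'=Z$ and $2(\eta-\eta')=0$, and it suffices to show that $\eta-\eta'\in C-C$. If $I$ contains an odd $i$, then $p-i\eta$ and $p-i\eta'$ are both effective by Lemma \ref{lem:same}, and we are done.

Otherwise Proposition \ref{prop:edge}(iii) applies as well. Let $v=v'(y)$, and consider the sets $D$ with $p\in D$ and $y\notin D$. Since $v_{-2}$ is a multiple of evaluation at $y\in D^c$, formula \eqref{eq:line} shows that $F_{-2}(D^c)$ is constant. So on these sets
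\[
F_{-2}=2F_1=2F_b.
\]
By monodromy, the differences \eqref{eq:exchange} for $x\ne p$ and $z\ne y$ are all zero or all nonzero. In the first case $v_1$ is proportional to $v_1(p)$ or to $v_1(y)$. Since $y$ is general, it is proportional to $v_1(y)$. So $|K+\eta|$ and $|K+\eta'|$ have the same moving part, and we are done.

In the second case, \eqref{eq:exchange} shows that the matrices $X^a$ for $a=-2,1,b$ agree up to scaling once the row $p$ and the column $y$ are deleted. By monodromy, the equality of cross-ratios extends to the column $y$. We can therefore choose coordinates in which the three matrices agree outside the row $p$. Then the three vectors $(\lambda^a_x)_{x\ne p}$ are proportional, and so are the three vectors $(\mu^a_z)_{z\ne y}$.

Now $(\lambda^{-2}_x)$ is proportional to the column $y$. So for $a=1,b$ the functional $v_a$ is a combination of the evaluations at $y$ and $p$. Since $\bar a=a$, it follows that $(\mu^a_z)_{z\ne y}$ is proportional to $(X^a_{pz})_{z\ne y}$. Hence $X^1$ and $X^b$ agree up to scaling outside the column $y$, and $\chi_1=\chi_b$ for some frame. This contradicts $V_b\not\sim V_1$.
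\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Hyperelliptic base curves are covered by Theorem \ref{thm:hyp}. If neither $2\eta$ nor $2\eta'$ is elliptic, apply Proposition \ref{prop:odd} or \ref{prop:even}. Otherwise we may assume that $2\eta$ is elliptic, and apply Proposition \ref{prop:elliptic} below.
\end{proof}

\section{Bielliptic base curves}\label{sec:elliptic}

Suppose that $2\eta$ is elliptic, with double cover $\pi:C\to E$. We make no further assumption on $C'$. The group
\[
\Lambda=\{a\in\ZZ/d\ZZ:a\eta\in\pi^*\Pic^0(E)\}
\]
has index at most two and order at least five. Let $u$ be a flat coordinate on $E$. For $a\in\Lambda\setminus\{0\}$, let
\[
\varphi_a(u)=u^{-1}+\text{const}+\gamma_au+\cdots
\]
be the meromorphic section of the flat bundle $a\eta$ whose only pole is a simple pole at the origin.

Let $k\in\Lambda$ with $2k\ne0$, and let $e\in E$ be a zero of $\omega\in V_k$. For $a\in\Lambda\setminus\{0,k\}$ put $\beta_a=\omega\,\varphi_{a-k}(u-e)\in V_a$. This section vanishes at the other zeros of $\omega$, and the residues of $\beta_a\beta_{\bar a}/\omega$ over $e$ do not depend on $a$. Exchange the two points over $e$ in an admissible set $D$. By Lemma \ref{lem:F}, this changes $A_a(v)$ by $v_a(\beta_a)v_{\bar a}(\beta_{\bar a})$ times a nonzero factor independent of $a$. So Proposition \ref{prop:edge}(i) and Lemma \ref{lem:nonzero} give
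\begin{equation}\label{eq:product}
v_a(\beta_a)\,v_{\bar a}(\beta_{\bar a})\ \text{ is independent of }a\in\Lambda\setminus\{0,k\}.
\end{equation}
Here $v=v'(y)$ with $y$ general. By continuity, $\omega$ may be any section with $v_k(\omega)=0$, and $e$ any of its zeros.

\begin{lemma}\label{lem:E}
There is a double cover $\pi':C'\to E$ such that $v'_a(y)$ is proportional to evaluation at $\pi'(y)$ for all $a\in\Lambda\setminus\{0\}$. Moreover, $K_{C'}=\pi'^*L$ and $a\eta'=\pi'^*(a\eta)$ for $a\in\Lambda$.
\end{lemma}

\begin{proof}
Let $v=v'(y)$ with $y$ general. For $a\ne b$, write $a\approx b$ if $v_a$ and $v_b$ are multiples of evaluation at the same point of $E$. For $N\in\Pic^{r-1}(E)$, embed $H^0(N)$ in $V_a$ by means of the section of $L+a\eta-N$. Let $\ell_a$ be the restriction of $v_a$ to $H^0(N)$.

We claim that $a\approx b$ if $\ell_a$ and $\ell_b$ are proportional for general $N$. The equations $\ell_a=0$ and $\ell_b=0$ define two divisors on $E^{(r-1)}$ with the same horizontal part over $\Pic^{r-1}(E)$. They are algebraically but not linearly equivalent, so each contains a fiber. This means that $v_a$ and $v_b$ are multiples of evaluation at points $e_a$ and $e_b$. The horizontal parts are then $e_a+E^{(r-2)}$ and $e_b+E^{(r-2)}$, so $e_a=e_b$.

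Fix a general $N$ and a general pencil in $H^0(N)$. The determinant of $\ell_a,\ell_b$ on this pencil is a section
\[
[a,b]\in H^0\bigl(C',2K_{C'}+(a+b)\eta'\bigr),
\]
and it vanishes only if $a\approx b$. By \eqref{eq:product}, the product $[a,k][\bar a,k]$ is independent of $a$ up to a nonzero constant. We use this to find two different elements $k=2c$, with $c\in\Lambda$ and $2k\ne0$, such that $c\approx k$ with the same point $e\in E$.

Suppose that $|\Lambda|$ is even, and let $c$ be a generator. Then $[c,k]^2$ and $[c+d/2,k]^2$ are proportional. The two brackets are sections of different line bundles, so both vanish. Thus $c\approx k$, and for each $a$ we have $a\approx k$ or $\bar a\approx k$. So the class of $k$ contains at least $|\Lambda|/2$ of the $|\Lambda|-1$ nonzero elements. The same holds for $-k$. Hence $k\approx-k$, and we take $\pm k$.

Suppose that $|\Lambda|$ is odd. For every generator $a$, the sections $[a,2a]^2$ and $[-2a,2a][4a,2a]$ are proportional. If no $[a,2a]$ vanishes, then the divisors $R_a=\dv[a,2a]-\dv[-a,-2a]$ satisfy $R_{2a}=2R_a$. Since doubling has finite order, $R_a=0$. This gives $6a\eta'=0$, a contradiction. So some $[a,2a]$ vanishes, and the same relation gives $[a/2,a]=0$. We take $k=a$ and $k=2a$.

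For either of the two values of $k$, apply \eqref{eq:product} to all $\omega\in V_k(-e)$ and the zero $e$. The linear form $\omega\mapsto v_c(\beta_c)$ is a nonzero multiple of $\dot\omega(e)$. By unique factorization, each $v_a(\beta_a)$ is a multiple of $\dot\omega(e)=\beta_a(e)$. The sections $\beta_a$ fill the hyperplane of $V_a$ of sections vanishing at $e+(a-k)\eta$. So $v_a$ is a combination of the evaluations at $e$ and at this point. Since $r\ge4$, evaluations at three distinct points are independent. Comparing the two values of $k$, we see that every $v_a$ is a multiple of evaluation at $e$.

Put $\pi'(y)=e$. Then $\pi'^*(L+a\eta)$ is the moving part of $K_{C'}+a\eta'$, whose degree is $2r$ or $2r-1$. So $\pi'$ has degree two and there are no base points. Comparing different $a$ gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:elliptic}
If $2\eta$ is elliptic, then $(C,\eta)\simeq(C',\eta')$.
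\end{proposition}

\begin{proof}
Suppose first that $\Lambda$ has index two. Then $\eta$ is not elliptic, because $|K+2\eta|$ determines $\pi$. Take $k=2$ and $v=v'(y)$ with $\pi'(y)=e_1$. Exchange the two points over $e_r$ in an admissible set. By Lemma \ref{lem:E}, this does not change $A_a(v)$ for $a\in\Lambda$. By Proposition \ref{prop:edge}(i) and Lemma \ref{lem:nonzero}, it does not change $A_1(v)$ either. Lemma \ref{lem:F} now shows that $v_1$ annihilates $V_1(-x-D_1)$, where $x$ is one of the two points over $e_1$ and $D_1$ is general of degree $r-2$. So $v_1'(y)$ is proportional to $v_1(x)$. This defines an isomorphism $C'\simeq C$ over $E$ identifying the moving parts of $|K+\eta|$ and $|K+\eta'|$. Then $\eta-\eta'$ lies in $C-C$ and is killed by $2$, so it is zero.

Now let $\Lambda=\ZZ/d\ZZ$. For $x\in C$ over $\pi'(y)$, write $v'_a(y)=\rho_av_a(x)$. By \eqref{eq:product}, the product $\rho_a\rho_{k-a}$ is independent of $a$. The cases $k=\pm1,\pm2$ show that $\rho_a=\rho\chi^a$ for $1\le a\le d-1$ and suitable $\rho,\chi$. The relation $\rho_1^2=\rho_3\rho_{d-1}$ gives $\chi^d=1$. Use $u$ as a local coordinate on both $\wtC$ and $\wtC'$. After changing the sheet of $\wtC$ we have
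\[
v'(u)=\rho(u)\,v(u).
\]
Apply Proposition \ref{prop:cubic} to both curves. Since $Q_3(v)=Q_3(v,v,\dot v)=0$, we obtain
\[
(\rho^2-1)\,Q_3(v,v,\ddot v)=0.
\]

Suppose that $\rho^2\ne1$ at a general point, which we take as the origin of $E$. Then $v+\epsilon w$ satisfies the cubic equations modulo $\epsilon^2$ for every $w\in\langle v,\dot v,\ddot v\rangle$. Take $k=1$ and a general $\omega\in V_1$ vanishing at $e=0$. Rescale $v(u)$ to $w_0+w_1u+w_2u^2+\cdots$ so that its value on $\omega$ is $u$. Its value on $\beta_a$ is then $u\varphi_{a-1}(u)$. The vector $w_0+\epsilon w_2$ annihilates $\omega$, and its value on $\tilde\omega$ is invertible by Lemma \ref{lem:nonzero} applied with $C'=C$. So it satisfies \eqref{eq:product}, which says that
\[
\gamma_{a-1}+\gamma_{-a}\ \text{ is independent of }a\ne0,1.
\]

Let $\widetilde E\to E$ be the cover defined by $\eta$, with deck group generated by translation by $u_0$. Let $\wp$ and $\zeta_W$ be its Weierstrass functions. For a suitable generator $u_0$ we have $\varphi_a=\sum_j\zeta^{aj}\zeta_W(u-ju_0)+\text{const}$, and hence
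\[
\gamma_a=\gamma_{-a}=-\sum_{j\ne0}\zeta^{aj}\wp(ju_0).
\]
Therefore the sequence $\gamma_1,\dots,\gamma_{d-1}$ has period two, and it is constant if $d$ is odd. By Fourier inversion, $\wp(ju_0)$ takes the same value for all $j$ with $2j\ne0$. But $\wp(u_0)\ne\wp(2u_0)$, a contradiction.

So $\rho^2=1$. For general $\beta\in V_1$, the meromorphic function $(\beta/du)^{2d}$ on $E$ is then the same for both covers. Its poles are the branch points, so $\pi$ and $\pi'$ have the same branch divisor. By Lemma \ref{lem:E} they also have the same line bundle $L$. Hence $C\simeq C'$ over $E$, and this isomorphism carries $\eta$ to $\eta'$.
\end{proof}

\end{document}
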